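# A short proof of the Exel–Renault theorem on tail equivalence and AF-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel and Lopes attach a C\*-algebra to an approximately proper equivalence relation by dividing a universal Toeplitz algebra by an ideal of redundancies. For tail equivalence on a Bratteli diagram, Exel and Renault showed that the result is the AF-algebra of the diagram. We prove their theorem directly from the definitions: the Toeplitz algebra acts on $\ell^2$ of the path space, with the AF-algebra as its range and the redundancy ideal as its kernel. The proof uses no Hilbert modules, index theory or groupoids.

*Mathematics Subject Classification:* 46L05, 46L85.

## 1. Introduction and statement of the theorem

Fix a Bratteli diagram $\mathcal D$ (see [B]) with vertex levels $\mathcal V_0,\mathcal V_1,\ldots$, subject to the standing hypotheses of [ER]:

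- (a) each level is finite and nonempty, and $\mathcal V_0$ has just one vertex, the *root*;
- (b) each edge $\varepsilon$ runs from a vertex $s(\varepsilon)$ to a vertex $r(\varepsilon)$ of the next level, and finitely many edges leave each level;
- (c) all vertices emit edges, and all but the root receive edges.

Write $\Omega_n$ for the set of paths with $n$ edges issuing from the root, and $r(\gamma)$ for the last vertex of such a path $\gamma$. The only member of $\Omega_0$ is the empty path, which ends at the root. The number of paths from the root to a vertex $v$ is denoted $\#v$.

The infinite paths $\alpha=(\alpha_0,\alpha_1,\ldots)$ issuing from the root form a compact space $\Omega$ in the product topology. Those of the form $\gamma z$, for a fixed $\gamma\in\Omega_n$, make up the *cylinder* of $\gamma$. It is clopen, and nonempty by (c). We call its characteristic function $I_\gamma$. By the Stone–Weierstrass theorem these functions span a dense subalgebra of $C(\Omega)$.

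Let $\mathcal R_n$ be the equivalence relation under which $\alpha$ and $\beta$ are related when $\alpha_j=\beta_j$ for all $j\ge n$. The increasing union $\mathcal R=\bigcup_n\mathcal R_n$ is *tail equivalence*. For $\delta\in\Omega_n$, the $\mathcal R_n$-class of $\delta z$ consists of the $\#r(\delta)$ paths $\gamma z$ with $r(\gamma)=r(\delta)$. The mean of a function $f$ over this class is therefore

$$
E_n(f)(\delta z)=\frac1{\#r(\delta)}\sum_{\gamma\in\Omega_n,\ r(\gamma)=r(\delta)}f(\gamma z).
\tag{1.1}
$$

We first check that these means are admissible data for the construction of [EL].

**1.2. Proposition.** *The map $E_n$ is a faithful conditional expectation of $C(\Omega)$ onto the subalgebra of functions constant on $\mathcal R_n$-classes, and $E_{n+1}E_n=E_{n+1}$.*

*Proof.* On the cylinder of $\delta$, formula (1.1) is a finite sum of continuous functions, so $E_n(f)$ is continuous. Taking means over finite classes is positive, unital, faithful, and linear over the functions constant on classes. This gives the first assertion. The functions $f$ and $E_n(f)$ have the same sum over each $\mathcal R_n$-class, hence over each $\mathcal R_{n+1}$-class, which gives the second. ∎

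Put $\mathcal E=\{E_n\}_{n\ge0}$. The following definitions come from [EL: Section 2]. The *Toeplitz algebra* $\mathcal T$ is the universal unital C\*-algebra generated by a unital copy of $C(\Omega)$ and projections $\hat e_0,\hat e_1,\ldots$ satisfying

$$
\hat e_0=1,\qquad \hat e_{n+1}\hat e_n=\hat e_{n+1},\qquad \hat e_nf\hat e_n=E_n(f)\hat e_n\quad(f\in C(\Omega)).
\tag{1.3}
$$

Set
$$
\hat{\mathcal K}_n=\overline{\operatorname{span}}\,\{f\hat e_ng: f,g\in C(\Omega)\}.
$$
A tuple $(k_0,\ldots,k_n)$ with $k_i\in\hat{\mathcal K}_i$ is a *redundancy* if its sum $k$ satisfies $k\hat{\mathcal K}_n=0$. These sums generate a closed two-sided ideal $J$, the *redundancy ideal*, and one defines
$$
C^*(\mathcal R,\mathcal E)=\mathcal T/J .
$$
We denote the quotient map by $q$. The result to be proved is [ER: 1.3].

**1.4. Theorem** (Exel–Renault). *The algebra $C^*(\mathcal R,\mathcal E)$ is isomorphic to the AF-algebra of $\mathcal D$.*

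The proof in [ER] builds matrix units inside the abstract quotient. It relates consecutive levels by means of Watatani's quasi-bases [W] and [EL: 6.1, 6.2]. To see that the matrix units are nonzero it invokes a corollary of the faithful representation theorem [EL: 3.6]. That theorem rests on a tower of Hilbert modules and on the universal property of Watatani's basic construction. A second route, through groupoids, is outlined in [ER: Section 4]. (The journal version of [ER] also treats more general relations. Our numbered references and comparisons are to the arXiv versions of [ER] and [EL].)

The idea of recognizing redundancies through a concrete representation is due to Exel and Lopes, in the proof of [EL: 3.6]. Three choices let us carry it out without that theorem or its machinery. First, we work on $\ell^2(\Omega)$, where the relations among matrix units can be read off from paths. Second, we test redundancies against $C(\Omega)\hat e_n$, on which the representation is plainly injective. It is injectivity on the larger space $\hat{\mathcal K}_n$ that calls for the basic construction in [EL]. Third, we obtain the one norm estimate we need from the finite-dimensional subalgebras of the range, so that no C\*-subalgebra of $\mathcal T$ or of its quotient has to be analysed.

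## 2. A representation on the path space

We start with the classical path model of an AF-algebra (see [SV], [R1: III.1], [R2]). Consider the Hilbert space $\ell^2(\Omega)$, taken with respect to counting measure, and its standard basis $\{\xi_\alpha\}_{\alpha\in\Omega}$. Let
$$
\Pi_n=\{(\gamma,\delta)\in\Omega_n\times\Omega_n: r(\gamma)=r(\delta)\}.
$$
For $(\gamma,\delta)\in\Pi_n$, let $u_{\gamma,\delta}$ be the partial isometry which sends each $\xi_{\delta z}$ to $\xi_{\gamma z}$ and kills the other basis vectors. It is nonzero because cylinders are nonempty. Evaluating on basis vectors gives, for $(\gamma,\delta),(\zeta,\eta)\in\Pi_n$,

$$
u_{\gamma,\delta}^*=u_{\delta,\gamma},\qquad
u_{\gamma,\delta}u_{\zeta,\eta}=[\delta=\zeta]\,u_{\gamma,\eta},\qquad
u_{\gamma,\delta}=\sum_{s(\varepsilon)=r(\gamma)}u_{\gamma\varepsilon,\delta\varepsilon},
\tag{2.1}
$$

where the bracket means that the product is zero unless $\delta=\zeta$.

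By the first two relations,
$$
A_n:=\operatorname{span}\{u_{\gamma,\delta}:(\gamma,\delta)\in\Pi_n\}\cong\bigoplus_{v\in\mathcal V_n}M_{\#v}(\mathbf C).
$$
By the third, $A_n\subseteq A_{n+1}$, and the summand at $v$ enters the summand at $w$ once for each edge from $v$ to $w$. Thus the closure $A$ of $A_\infty:=\bigcup_nA_n$ is, by definition, the AF-algebra of $\mathcal D$.

The Toeplitz algebra acts on the same space. Let $M_f$ be multiplication by $f\in C(\Omega)$. Let $P_n$ be the orthogonal projection onto the vectors of $\ell^2(\Omega)$ that are constant on $\mathcal R_n$-classes. Since the classes are finite, $P_n$ replaces a vector by its mean over each class, as in (1.1).

**2.2. Proposition.** *There is a representation $\pi$ of $\mathcal T$ on $\ell^2(\Omega)$ with $\pi(f)=M_f$ and $\pi(\hat e_n)=P_n$.*

*Proof.* We have $P_0=1$, and the $P_n$ decrease because the $\mathcal R_n$ increase. If $\xi$ is constant on $\mathcal R_n$-classes, then averaging $f\xi$ gives $E_n(f)\xi$. Hence $P_nM_fP_n=M_{E_n(f)}P_n$, and all of (1.3) holds. ∎

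Let $B$ be the \*-subalgebra of $\mathcal T$ generated algebraically by all the $I_\gamma$ and all the $\hat e_n$. It is dense in $\mathcal T$. The formulas in the next proof are concrete counterparts of [ER: 2.3, 3.2, 3.5].

**2.3. Proposition.** *One has $\pi(B)=A_\infty$ and $\pi(\mathcal T)=A$. Moreover $1\in\pi(\hat{\mathcal K}_n)$ for every $n$.*

*Proof.* The definition of $u_{\gamma,\delta}$ and formula (1.1) give
$$
\pi(I_\gamma)=u_{\gamma,\gamma},\qquad
\pi(\hat e_n)=\sum_{(\gamma,\delta)\in\Pi_n}\frac{u_{\gamma,\delta}}{\#r(\gamma)},
\tag{2.4}
$$
so $\pi(B)\subseteq A_\infty$. Multiplying the second formula on both sides by diagonal matrix units, we find
$$
u_{\gamma,\delta}=\#r(\gamma)\,\pi(I_\gamma\hat e_nI_\delta),\qquad(\gamma,\delta)\in\Pi_n .
$$
Hence $A_n$, which contains $1$, lies in both $\pi(B)$ and $\pi(\hat{\mathcal K}_n)$. Finally, $\pi(\mathcal T)$ is closed and has $\pi(B)=A_\infty$ as a dense subset, so it equals $A$. ∎

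## 3. Redundancies

It remains to identify the kernel of $\pi$. The only computation we need inside $\mathcal T$ is the following consequence of (1.3), which also underlies [EL: 2.4]. For $i\le n$ and $h\in C(\Omega)$,

$$
\hat e_ih\hat e_n=\hat e_ih\hat e_i\hat e_n=E_i(h)\hat e_n .
\tag{3.1}
$$

**3.2. Lemma.** *If $k\in B$ and $\pi(k)=0$, then $k$ is the sum of a redundancy.*

*Proof.* In a product of functions and two or more projections $\hat e_i$, formula (3.1) or its adjoint removes one of the projections. Since $\hat e_0=1$, we may therefore write $k$ as a finite sum
$$
k=\sum_jf_j\hat e_{i_j}g_j,\qquad f_j,g_j\in C(\Omega).
$$
Choose $n\ge\max_j i_j$ and let $h\in C(\Omega)$. By (3.1),
$$
kh\hat e_n=h'\hat e_n,\qquad\text{where }\ h'=\sum_jf_jE_{i_j}(g_jh).
$$
Applying $\pi$ gives $M_{h'}P_n=0$. The characteristic function of any $\mathcal R_n$-class is a vector fixed by $P_n$, so $h'$ vanishes on every class. Thus $h'=0$, and $kh\hat e_n=0$.

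As $h$ was arbitrary, $k\hat{\mathcal K}_n=0$. Grouping the terms of $k$ by the value of $i_j$ now yields a redundancy $(k_0,\ldots,k_n)$ with sum $k$. ∎

**3.3. Proposition.** *The kernel of $\pi$ is $J$.*

*Proof.* Let $k$ be the sum of a redundancy $(k_0,\ldots,k_n)$. By (2.3) there is $x\in\hat{\mathcal K}_n$ with $\pi(x)=1$. Then $\pi(k)=\pi(kx)=0$. Hence $J\subseteq\ker\pi$.

Conversely, by (2.3) and (3.2) the rule
$$
\pi(k)\longmapsto q(k),\qquad k\in B,
$$
is a well-defined \*-homomorphism from $A_\infty$ to $C^*(\mathcal R,\mathcal E)$. Its restriction to each $A_n$ is a \*-homomorphism of C\*-algebras, and so is contractive. Therefore
$$
\|q(k)\|\le\|\pi(k)\|
$$
for all $k\in B$, and by density for all $k\in\mathcal T$. Hence $\ker\pi\subseteq\ker q=J$. ∎

Propositions (3.3) and (2.3) together give
$$
C^*(\mathcal R,\mathcal E)=\mathcal T/\ker\pi\cong\pi(\mathcal T)=A,
$$
and Theorem (1.4) is proved.

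## 4. Comparison with the groupoid algebra

This section is not needed for the theorem. In [ER: Section 4] a homomorphism $\psi$ from $C^*(\mathcal R,\mathcal E)$ to a groupoid C\*-algebra is constructed, and the proof of its bijectivity is left to the reader. We show that it agrees with the isomorphism just obtained.

Let $\mathcal G$ be the groupoid $\mathcal R$, with the inductive limit topology determined by the subspaces $\mathcal R_n$ of $\Omega\times\Omega$. For $(\gamma,\delta)\in\Pi_n$, let $\chi_{\gamma,\delta}$ be the characteristic function of the compact open set $Z(\gamma,\delta)$ of all pairs $(\gamma z,\delta z)$. We use the standard fact that these functions, for all $n$, span a dense subalgebra of $C^*(\mathcal G)$ (see [R1: III.1]). They are nonzero and satisfy (2.1) under convolution. Hence $u_{\gamma,\delta}\mapsto\chi_{\gamma,\delta}$ defines compatible isometric embeddings of the $A_n$, and these extend to an isomorphism $\theta:A\to C^*(\mathcal G)$.

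Regard $C(\Omega)$ as the algebra of continuous functions supported on the unit space of $\mathcal G$. Let $\check e_n(\alpha,\beta)$ equal $1/\#s(\alpha_n)$ on $\mathcal R_n$ and $0$ elsewhere.

**4.1. Corollary.** *There is an isomorphism $\psi:C^*(\mathcal R,\mathcal E)\to C^*(\mathcal G)$ such that $\psi(q(f))=f$ for all $f\in C(\Omega)$, and $\psi(q(\hat e_n))=\check e_n$ for all $n$.*

*Proof.* Define $\psi(q(k))=\theta(\pi(k))$. This is an isomorphism by (2.3) and (3.3). By (2.4) it sends $q(I_\gamma)$ to $\chi_{\gamma,\gamma}=I_\gamma$, and hence $q(f)$ to $f$. Again by (2.4),
$$
\psi(q(\hat e_n))=\sum_{(\gamma,\delta)\in\Pi_n}\frac{\chi_{\gamma,\delta}}{\#r(\gamma)}=\check e_n,
$$
since the sets $Z(\gamma,\delta)$ with $(\gamma,\delta)\in\Pi_n$ partition $\mathcal R_n$. ∎

The homomorphism of [ER] takes the same values on the generators, so the two maps coincide.

## References

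[B] O. Bratteli, "Inductive limits of finite dimensional C\*-algebras", *Trans. Amer. Math. Soc.* **171** (1972), 195–234.

[EL] R. Exel and A. Lopes, "C\*-algebras, approximately proper equivalence relations, and thermodynamic formalism", *Ergodic Theory Dynam. Systems* **24** (2004), 1051–1082; arXiv:math/0206074.

[ER] R. Exel and J. Renault, "AF-algebras and the tail-equivalence relation on Bratteli diagrams", arXiv:math/0307228 (2003); journal version in *Proc. Amer. Math. Soc.* **134** (2006), 193–206.

[R1] J. Renault, "A groupoid approach to C\*-algebras", Lecture Notes in Mathematics **793**, Springer, 1980.

[R2] J. Renault, "Random walks on Bratteli diagrams", arXiv:1704.06990 (2017).

[SV] Ş. Strătilă and D. Voiculescu, "Representations of AF-algebras and of the group U(∞)", Lecture Notes in Mathematics **486**, Springer, 1975.

[W] Y. Watatani, "Index for C\*-subalgebras", *Mem. Amer. Math. Soc.* **83** (1990), no. 424.
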